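\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\Rs}{R_{\mathrm s}}
\newcommand{\Rw}{R_{\mathrm w}}
\newcommand{\Rp}{R_{\mathrm p}}
\newcommand{\PFR}{P_{\mathrm{FR}}}
\newcommand{\PFA}{P_{\mathrm{FA}}}

\begin{document}
\title{Biometric Secret Key Generation at Capacity\\ under Repeated Enrollment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study biometric authentication based on secret keys when one individual enrolls many times. Each enrollment maps its own noisy measurement into a key and a public helper message, without knowledge of the other enrollments. Each key must remain secret from an observer of all the helper messages. Random binning fails completely in this setting, and the known remedy, linear coding, relies on a symmetry of the source. We prove that no symmetry is needed: for every finite--alphabet memoryless or stationary ergodic source, and every fixed number of enrollments, the key capacity is the same as for one enrollment. The encoder cuts the signal into short blocks, publishes them in sorted order, and keeps their original order as the secret. Encoding is universal, and for memoryless sources the whole system runs in polynomial time. For these sources, if the final comparison tolerates a vanishing fraction of mismatches, the system has perfect secrecy and the optimal false--accept exponent under an unlimited number of enrollments. We also determine the trade--off with storage and per--enrollment privacy leakage, the least total privacy leakage at capacity, and the capacity of multiterminal key agreement with dropouts.
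\end{abstract}

\section*{I. Introduction}

Our subject is the biometric authentication system of \cite[Chap.~2]{IW10}, which rests on the theory of secret key generation of Maurer \cite{Maurer93} and Ahlswede and Csisz\'ar \cite{AC93}. At enrollment, a biometric signal $\bX$ is mapped into a secret key and a public helper message. At authentication, the key is reconstructed from the helper message and a new signal $\bY$ of the same individual. The largest key rate is $I(X;Y)$, and it is attained by Slepian--Wolf binning. Merhav \cite{Merhav17} analyzed the false--reject (FR) probability, the false--accept (FA) probability and the leakage of the random binning ensemble.

These results concern one enrollment. A biometric trait, however, cannot be replaced. It is enrolled with many services, and again whenever a key is renewed. Each enrollment sees different noise and publishes a different helper message, and an imposter may collect them all. For the ensemble of \cite{Merhav17} this is fatal: a number of helper messages that does not grow with the signal length reveals every key (Proposition~\ref{collapse} below). The same issue arises for physical unclonable functions (PUFs).

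The requirement that keys survive repeated enrollment is known as {\it reusability}, following Boyen \cite{Boyen04}. Canetti {\it et al.}\ \cite{CFPRS16} obtained it under computational assumptions. In the information--theoretic literature, Lai, Ho and Poor \cite{LHP11} treated noiseless enrollments. Kusters {\it et al.}\ \cite{Kusters17} showed that linear codes remain secure under any number of noisy enrollments of a binary source with a certain symmetry. Kusters, G\"unl\"u and Willems \cite{KGW18} discussed this condition further and found the capacity for two enrollments through identical channels. G\"unl\"u \cite{Gunlu20} gave bounds for two enrollments under storage and privacy constraints, and inner bounds for mutually independent keys. Decoders that read all earlier helper messages were studied in \cite{KW19}.

Symmetry helps for the reason discovered by K\"orner and Marton \cite{KM79}. When the noise is additive, the syndromes of all the measurements are noisy versions of one syndrome of the trait, so that their leakages overlap. A general source has no such additive structure. To our knowledge, its key capacity under an arbitrary number of enrollments has not been determined.

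In this paper we show that this capacity is always $I(X;Y)$. We use a symmetry that every memoryless source has, namely, invariance under permutations of blocks. The encoder publishes the multiset of its blocks and keeps their order secret. Any number of such multisets is exactly independent of the order. With blocks of logarithmic length, the order has entropy rate close to $I(X;Y)$, and the legitimate user can still recover almost all of it. A short syndrome corrects the rest.

The components of this construction are known. The uniformity of the order given the multiset underlies Elias's extractor \cite{Elias72}, and permutation codes go back to Slepian \cite{Slepian65}. Matching a shuffled list against noisy copies of its entries has been studied as database alignment \cite{CMK18}, \cite{SGE19} and as bee identification \cite{TTV19}; the mutual information threshold for matching most entries appears in \cite{SGE19}. Short inner blocks with an outer Reed--Solomon code are due to Forney \cite{Forney66}, and the use of a syndrome followed by hashing is standard \cite{DORS08}. Our contribution is to use the sorted list as helper data, and to show that this makes the leakages overlap for arbitrary sources at no cost in rate.

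Sections II and III fix the notation and the model. Section IV presents the encoder and the main theorem. Section V deals with storage and privacy leakage, and Section VI with sources with memory. Section VII applies the same encoder to key agreement among a group of terminals that is not known in advance.

\section*{II. Notation Conventions}

Capital letters denote random variables, and bold face letters denote vectors of length $n$. Source alphabets are finite and logarithms are natural. We write $[m]=\{1,\ldots,m\}$, and $X_A=(X_i)_{i\in A}$ for $A\subseteq[m]$. A superscript, as in $X^L$, denotes the first $L$ symbols of a signal. The probability of guessing $S$ from $W$ is
\[
p_{\mathrm g}(S|W)=\sum_w\max_s P(s,w).
\]
For a random variable $K$ with alphabet $\calK$, we denote by $\Delta(K|W)$ the total variation distance between $P_{KW}$ and the product of the uniform distribution on $\calK$ with $P_W$. For a given $P_{XY}$, let
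\[
E_0(\rho)=-\ln\sum_y\Big[\sum_xP(x)P(y|x)^{1/(1+\rho)}\Big]^{1+\rho},\qquad
\Er(R)=\max_{0\le\rho\le1}[E_0(\rho)-\rho R].
\]

Two standard results will be used. The first is Gallager's bound \cite[Sect.~5.6]{Gallager68}. Suppose that at most $e^{LR}$ words are drawn independently from $P_X^L$, and that a specified one is sent over the memoryless channel $P_{Y|X}$. Then the probability that some other word has at least the likelihood of the transmitted one is at most $e^{-L\Er(R)}$. Moreover, $\Er(R)>0$ for $R<I(X;Y)$.

The second is the leftover hash lemma \cite[Lemma 2.4]{DORS08}. If $h$ is drawn from a universal family of hash functions into $\calK$, independently of $(S,W)$, then
\begin{equation}
\label{lhl}
\Delta(h(S)|W,h)\le\tfrac12\sqrt{|\calK|\,p_{\mathrm g}(S|W)}.
\end{equation}

\section*{III. Setup and Objectives}

There are $m$ enrollment signals, $\bX_1,\ldots,\bX_m$, and an authentication signal $\bY$. Except in Section VI, they consist of $n$ independent copies of a tuple $(X_1,\ldots,X_m,Y)$. Each pair $(X_i,Y)$ has the distribution $P_{XY}$, and the joint distribution is otherwise arbitrary. The main example is the {\it hidden--trait model},
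\begin{equation}
\label{hidden}
P(t,x_1,\ldots,x_m,y)=P_T(t)P_{Y|T}(y|t)\prod_{i=1}^mP_{X|T}(x_i|t),
\end{equation}
where $T$ is the trait that is being measured. We call this model {\it homogeneous} if $P_{X|T}=P_{Y|T}$.

A system consists of an encoder, a decoder, and a public random parameter $h$, which is drawn once and is independent of the signals. At enrollment $i$, the encoder maps $(\bX_i,h)$ into a key $K_i\in\calK$ and a helper message $W_i\in\calW$, using fresh private randomness. It has no access to the other enrollments. The decoder maps $(\bY,W_i,h)$ into an estimate $\hat K_i$, and access is granted if $\hat K_i=K_i$. Thus $\PFR=\Pr\{\hat K_i\ne K_i\}$. An imposter observes $(W_{[m]},h)$ and submits any signal in place of $\bY$. The imposter's largest probability of acceptance is denoted by $\PFA$, and it is at most $p_{\mathrm g}(K_i|W_{[m]},h)$.

A key rate $\Rs$ is {\it achievable for $m$ enrollments} if there is a sequence of systems with $\ln|\calK|=n\Rs+o(n)$ such that, for every $i\in[m]$,
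\begin{equation}
\label{req}
\PFR\to0\qquad\mbox{and}\qquad\Delta(K_i|W_{[m]},h)\to0.
\end{equation}
The supremum of these rates is denoted by $C_m$. Clearly $C_m\le C_1$, and $C_1=I(X;Y)$ \cite{Maurer93}, \cite{AC93}.

In the ensemble of \cite{Merhav17}, the helper message is $f(\bX_i)$, where $f$ assigns to each sequence an independent, uniformly distributed bin at rate $\Rw$. The key is another public function of $\bX_i$. The following observation, proved in the Appendix, shows that a different construction is needed.

\begin{proposition}
\label{collapse}
Consider the homogeneous hidden--trait model with $I(T;X|Y)>0$. If $\Rw>H(X|Y)$ and $m\ge H(T)/I(T;X|Y)$, then $\bX_1,\ldots,\bX_m$, and hence all the keys, can be recovered from the helper messages with ensemble--average probability tending to one.
\end{proposition}

Our objectives are: (i) to find $C_m$, (ii) to bound the FR and FA probabilities when $m$ grows with $n$, and (iii) to find the cost of repeated enrollment in storage and in privacy.

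\section*{IV. Reusable Keys at Capacity}

\subsection*{A. The Sorting Encoder}

The encoder has two parameters, a rate $R>0$ and an integer $d\ge0$. Let
\begin{equation}
\label{params}
L=\lceil(\ln n)/R\rceil,\qquad N=\lfloor n/L\rfloor.
\end{equation}
We always take $n$ large enough that $L\ge2$ and $2d<N$. Note that
\begin{equation}
\label{sizes}
N\le e^{LR},\qquad N\le nR/\ln n,\qquad N\ln N=nR+o(n),\qquad \ln N!=nR+o(n).
\end{equation}
Every signal is cut into $N$ consecutive blocks of length $L$, and the remaining symbols are ignored. The blocks at position $j\in[N]$ are denoted by $X_i^{(j)}$ and $Y^{(j)}$. Fix a prime $q$ with $N<q\le2N$. Enrollment $i$ proceeds as follows.
\begin{enumerate}
\item Draw a uniformly distributed permutation $\tau_i$ of $[N]$, which serves only to break ties. Sort the $N$ distinct pairs $(X_i^{(j)},\tau_i(j))$ lexicographically.
\item Let $\Pi_i(j)$ be the rank of the $j$--th pair. Let $\Lambda_i$ be the sorted list of the blocks, without the tie breakers. Thus $\Lambda_i(\Pi_i(j))=X_i^{(j)}$.
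\item Let $V_i$ consist of the $2d$ sums $\sum_{j=1}^N\Pi_i(j)j^k \bmod q$, for $k=0,\ldots,2d-1$.
\item Publish $W_i=(\Lambda_i,V_i)$ and keep the permutation $\Pi_i$ secret.
\end{enumerate}
The syndrome $V_i$ takes at most $e^r$ values, where, by $q\le n$ and (\ref{sizes}),
\begin{equation}
\label{rbound}
r=2d\ln q\le2nR\,d/N.
\end{equation}

The decoder has two stages. In the first, it finds for every $j$ an index $\tilde\Pi_i(j)$ that maximizes $P(Y^{(j)}|\Lambda_i(k))$ over $k\in[N]$. In the second, it outputs the vector with syndrome $V_i$ that lies within Hamming distance $d$ of $\tilde\Pi_i$, if there is one. Any $2d$ columns of the matrix $(j^k)$ form a nonsingular Vandermonde matrix modulo $q$, so this vector is unique. Consequently, $\Pi_i$ is recovered whenever the first stage makes at most $d$ errors.

\subsection*{B. Main Result}

\begin{theorem}
\label{main}
Let $0<R<I(X;Y)$ and $0<\nu<\Er(R)/R$, and use the sorting encoder with $d=\lfloor Nn^{-\nu}\rfloor$. For all $n\ge n_0(R,\nu)$, the following hold for every $m$, every joint distribution with pair marginals $P_{XY}$, and every $i\in[m]$.
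\begin{enumerate}
\item[(a)] The key $\Pi_i$ is uniformly distributed over $N!=e^{nR+o(n)}$ values, and $\PFR\le n^{\nu-\Er(R)/R}$.
\item[(b)] $I(\Pi_i;W_{[m]})\le mr$ and $\PFA\le p_{\mathrm g}(\Pi_i|W_{[m]})\le e^{mr}/N!$. Here $r\le2Rn^{1-\nu}$, and $r=0$ if $\nu\ge1$.
\item[(c)] Suppose instead that only the lists are published, and that access is granted when $\tilde\Pi_i$ and $\Pi_i$ differ in at most $d$ positions. Then the bound of part (a) still holds, and
\[
I(\Pi_i;\Lambda_{[m]})=0,\qquad \PFA\le1/(N-d)!=e^{-nR+o(n)}.
\]
\item[(d)] If $m=o(n^\nu)$, then the hashed keys $K_i=h(\Pi_i)$ satisfy (\ref{req}) at every rate $\Rs<R$.
\end{enumerate}
In particular, $C_m=I(X;Y)$ for every $m$.
\end{theorem}

Several comments precede the proof.\medskip

\noindent
1. The encoder does not depend on the source distribution. The decoder depends only on $P_{XY}$, so the dependence among the enrollments need not be known. Sorting, computing $N^2$ likelihoods, Reed--Solomon decoding and hashing all take time polynomial in $n$. Real--valued signals are covered as well, since $I(X;Y)$ is the supremum of the mutual information over finite quantizations.\medskip

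\noindent
2. The random coding exponent acquires a new role: it controls the number of enrollments. At rate $R$, the system supports $m=n^\mu$ enrollments for every $\mu<\Er(R)/R$. Hence $m=n^{o(1)}$ is allowed at all rates below capacity. If $\Er(R)>R$, as is the case for $R<E_0(1)/2$, one may take $\nu=1$. There is then no syndrome, and the key is exactly reconstructed and perfectly secret under an unlimited number of enrollments.\medskip

\noindent
3. Part (c) concerns the application of \cite{Merhav17}, where the system holds the secret and compares it with the estimate. It imposes no limit on $m$ at any rate below $I(X;Y)$. The FA exponent $I(X;Y)$ cannot be exceeded even for $m=1$. Indeed, by the data processing inequality for divergence, an imposter who submits an independent sample of $P_Y^n$ is accepted with probability at least $\exp\{-[nI(X;Y)+\ln2]/(1-\PFR)\}$. We do not know whether {\it exact} reconstruction is possible at all rates below $I(X;Y)$ when $m$ is unlimited for a given $n$.\medskip

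\noindent
4. The construction may be compared with the fuzzy vault \cite{JS06}, which hides genuine features among artificial ones. Two vaults of the same individual can be matched against each other, because only the genuine features recur. Here every block is hidden among the other genuine blocks. An imposter may well succeed in matching the lists to one another, but this says nothing about the positions from which the blocks came.\medskip

\noindent
5. As in \cite{Kusters17} and \cite{KGW18}, each key is separately secret from all the helper messages. The keys cannot be jointly secret for large $m$, because all of them are computable from $(\bY,W_{[m]},h)$, which would force $m\Rs\le H(Y)$. However, if the enrollments use independent hash functions, then any $k$ keys are jointly secret when $k\Rs<R$. This follows from (\ref{lhl}), since revealing $k-1$ keys multiplies $p_{\mathrm g}$ by at most $|\calK|^{k-1}$.\medskip

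All our secrecy statements come from the following lemma.

\begin{lemma}
\label{indep}
If the tuples $(X_1^{(j)},\ldots,X_m^{(j)})$, $j\in[N]$, are independent and identically distributed, then each $\Pi_i$ is uniformly distributed and independent of $\Lambda_{[m]}$.
\end{lemma}

\noindent
{\it Proof.}
Fix a permutation $\sigma$ of $[N]$. For all $l\in[m]$ and $j\in[N]$, replace $(X_l^{(j)},\tau_l(j))$ by $(X_l^{(\sigma(j))},\tau_l(\sigma(j)))$. This preserves the joint distribution of the blocks and the tie breakers. It leaves every list unchanged, and it turns $\Pi_i$ into $\Pi_i\circ\sigma$. Hence $\Pr\{\Pi_i=\pi,\Lambda_{[m]}=\lambda\}$ does not depend on $\pi$. $\Box$\medskip

\noindent
{\it Proof of Theorem \ref{main}.}
(a) Uniformity follows from Lemma~\ref{indep}. If $\tilde\Pi_i(j)\ne\Pi_i(j)$, then there is a position $j'\ne j$ with
\[
P(Y^{(j)}|X_i^{(j')})\ge P(Y^{(j)}|X_i^{(j)}).
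\]
The $N\le e^{LR}$ blocks of $\bX_i$ are independent with distribution $P_X^L$, and $Y^{(j)}$ is the channel output for the $j$--th of them. By Gallager's bound,
\[
\Pr\{\tilde\Pi_i(j)\ne\Pi_i(j)\}\le e^{-L\Er(R)}\le n^{-\Er(R)/R}.
\]
A false rejection requires at least $d+1>Nn^{-\nu}$ such errors. Markov's inequality gives
\[
\PFR\le\frac{Nn^{-\Er(R)/R}}{d+1}\le n^{\nu-\Er(R)/R}.
\]

(b) By Lemma~\ref{indep}, $I(\Pi_i;W_{[m]})=I(\Pi_i;V_{[m]}|\Lambda_{[m]})\le mr$. Also, letting $v$ range over the values of $V_{[m]}$,
\[
p_{\mathrm g}(\Pi_i|W_{[m]})=\sum_{\lambda,v}\max_\pi P(\pi,\lambda,v)
\le\sum_{\lambda,v}\frac{P(\lambda)}{N!}\le\frac{e^{mr}}{N!}.
\]
The bound on $r$ follows from (\ref{rbound}). If $\nu\ge1$, then $Nn^{-\nu}<1$, and so $d=r=0$.

(c) The proof of (a) bounds the probability of more than $d$ errors in the first stage, which is now the FR event. The leakage vanishes by Lemma~\ref{indep}. When the submitted signal is chosen on the basis of $\Lambda_{[m]}$, the output of the first stage is independent of $\Pi_i$. At most $d!$ permutations agree with a given vector on a given set of $N-d$ positions. Therefore
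\[
\PFA\le\binom{N}{d}\frac{d!}{N!}=\frac{1}{(N-d)!},
\]
which is $e^{-nR+o(n)}$ because $d=o(N)$.

(d) Let $h$ be a universal hash function into a set of size $e^{n\Rs+o(n)}$. Hashing does not increase the FR probability. Since $mr=o(n)$, part (b) and (\ref{lhl}) give
\[
\Delta(K_i|W_{[m]},h)\le\exp\{-n(R-\Rs)/2+o(n)\}.
\]
Letting $\Rs$ and $R$ approach $I(X;Y)$ shows that $C_m\ge I(X;Y)$, and the reverse inequality was noted in Section III. $\Box$\medskip

In the rest of the paper, $m$ is fixed and $d=\lfloor\eta N\rfloor$ for a small constant $\eta>0$, so that $r\le2\eta Rn$. We will use various first stages, each of which has an expected fraction of errors tending to zero. Markov's inequality then gives $\PFR\to0$. Fano's inequality, applied to each position, gives
\begin{equation}
\label{fano}
H(\Pi_i|\Lambda_i,\bY)\le N\ln2+o(N\ln N)=o(n).
\end{equation}
Whenever Lemma~\ref{indep} applies, the proofs of parts (b) and (d) show that every key rate below $(1-2m\eta)R$ is achieved.

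\section*{V. Storage and Privacy Leakage}

\subsection*{A. The Cost of Each Enrollment}

Consider the hidden--trait model (\ref{hidden}). A triple $(\Rs,\Rw,\Rp)$ is achievable for $m$ enrollments if the key rate $\Rs$ is achieved by systems that satisfy, for every $i$,
\[
\ln|\calW|\le n\Rw+o(n),\qquad I(\bT;W_i|h)\le n\Rp+o(n).
\]

\begin{theorem}
\label{region}
For every $m$, the set of achievable triples has the same closure as the set of non--negative triples that satisfy
\[
\Rs\le I(U;Y),\qquad \Rw\ge I(U;X)-I(U;Y),\qquad \Rp\ge I(U;T)-I(U;Y)
\]
for some finite--valued $U$ such that $U-X-T-Y$ is a Markov chain.
\end{theorem}

For $m=1$, this is the region of G\"unl\"u and Kramer \cite{GK18}. Thus the entire trade--off is unaffected when each key must be kept secret from $m$ helper messages. The converse is theirs, and the Appendix recalls it in a form that covers our randomized encoders.\medskip

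\noindent
{\it Proof of the direct part of Theorem \ref{region}.}
The case $I(U;Y)=0$ is trivial. Otherwise, fix $\delta>0$ such that $R=I(U;Y)-2\delta>0$. By the covering lemma and the conditional typicality lemma \cite[Chaps.~2--3]{EK11}, there are quantizers $\phi$ on $\calX^L$, with at most $F=\lceil e^{L[I(U;X)+\delta]}\rceil$ values, such that $(\phi(X^L),X^L,T^L,Y^L)$ is jointly typical with probability tending to one. The typicality tolerance may be taken as small as we wish relative to $\delta$. Apply the sorting encoder to the quantized blocks $\phi(X_i^{(j)})$. Lemma~\ref{indep} applies to these blocks too.

At position $j$, the first stage looks for a unique index whose list entry $u$ satisfies
\[
\ln\frac{P_{Y|U}^L(Y^{(j)}|u)}{P_Y^L(Y^{(j)})}\ge L(R+\delta).
\]
By typicality, the correct entry passes with probability tending to one. An entry from another position is independent of $Y^{(j)}$, so by Markov's inequality it passes with probability at most $e^{-L(R+\delta)}$. There are at most $e^{LR}$ such entries. Hence the error probability at each position tends to zero, and every key rate below $(1-2m\eta)R$ is achieved.

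As for storage, since $N\le F$, the number of possible lists is at most
\[
\binom{F+N-1}{N}\le(2eF/N)^N=\exp\{n[I(U;X)+\delta-R]+o(n)\}.
\]

As for privacy, typicality gives $H(X^L|T^L,\phi(X^L))\le L[H(X|T,U)+\delta]+o(L)$. Using $I(U;X)-I(U;X|T)=I(U;T)$, we obtain
\[
I(T^L;\phi(X^L))=H(\phi(X^L))-H(X^L|T^L)+H(X^L|T^L,\phi(X^L))\le L[I(U;T)+2\delta]+o(L).
\]
Since $\bY-\bT-(\Lambda_i,\Pi_i)$ is a Markov chain, Lemma~\ref{indep} and (\ref{fano}) give
\[
I(\bT;\Pi_i|\Lambda_i)\ge I(\bY;\Pi_i|\Lambda_i)=nR+o(n).
\]
The pair $(\Lambda_i,\Pi_i)$ is a function of the quantized blocks and of $\tau_i$, so $I(\bT;\Lambda_i,\Pi_i)\le NI(T^L;\phi(X^L))$. Subtracting,
\[
I(\bT;\Lambda_i)\le n[I(U;T)+2\delta-R]+o(n).
\]
The syndrome adds at most $2\eta Rn$ to both the storage and the leakage. It remains to let $\delta$ and $\eta$ tend to zero. $\Box$

\subsection*{B. The Total Privacy Leakage}

Taken together, the helper messages may reveal more about the trait than any one of them. Let $\ell_m(\Rs)$ be the infimum of $\limsup_nI(\bT;W_{[m]}|h)/n$ over all sequences of systems that achieve the key rate $\Rs$ for $m$ enrollments.

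\begin{theorem}
\label{total}
Consider the homogeneous hidden--trait model. Assume that $P_X$ has full support and that the distributions $P_{Y|X}(\cdot|x)$, $x\in\calX$, are distinct. Then, for every $m$,
\[
\lim_{\Rs\uparrow I(X;Y)}\ell_m(\Rs)=I(T;X_{[m]})-I(X;Y),
\]
and this limit is approached by the sorting encoder.
\end{theorem}

In words, a system that operates at capacity must disclose all the information that the $m$ measurements carry about the trait, except for the amount contained in one key.\medskip

\noindent
{\it Proof of Theorem \ref{total}.}
For the sorting encoder of rate $R<I(X;Y)$, Lemma~\ref{indep} and (\ref{fano}) give, as before,
\[
I(\bT;\Pi_1|\Lambda_{[m]})\ge I(\bY;\Pi_1|\Lambda_{[m]})=nR+o(n).
\]
Since $I(\bT;\Lambda_{[m]},\Pi_1)\le nI(T;X_{[m]})$, it follows that
\[
I(\bT;W_{[m]}|h)\le n[I(T;X_{[m]})-R+2m\eta R]+o(n).
\]
Letting $\eta\to0$ and $R\to I(X;Y)$ proves the direct part.

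For the converse, consider any system with $\Rs=I(X;Y)-\delta$, and put $M_i=(K_i,W_i,h)$. By (\ref{req}) and Fano's inequality,
\begin{equation}
\label{basic}
n\Rs-o(n)\le H(K_i|W_i,h)\le I(K_i;\bY|W_i,h)+o(n)\le I(M_i;\bY)+o(n).
\end{equation}
Thus $I(\bX_i;\bY|M_i)\le n\delta+o(n)$. We show in the Appendix that for every $\epsilon>0$ there is a constant $c$, depending only on $\epsilon$ and $P_{Y|X}$, such that
\begin{equation}
\label{reverse}
H(\bX_i|M_i)\le n\epsilon+c\,I(\bX_i;\bY|M_i).
\end{equation}
With $\psi=\epsilon+c\delta$, this gives $H(\bX_i|M_i)\le n\psi+o(n)$. By Fano's inequality, also $H(\bX_i|W_i,h,\bY)\le n\psi+o(n)$. For $i\ge2$, homogeneity implies that $(\bX_i,W_i,h,\bX_1)$ has the same distribution as $(\bX_i,W_i,h,\bY)$. Therefore
\begin{align*}
H(\bX_{[m]}|W_{[m]},h)&\le H(K_1)+H(\bX_1|M_1)+\sum_{i=2}^mH(\bX_i|W_i,h,\bX_1)\\
&\le n(\Rs+m\psi)+o(n).
\end{align*}
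Finally,
\[
I(\bT;W_{[m]}|h)=I(\bT;\bX_{[m]})-I(\bT;\bX_{[m]}|W_{[m]},h)\ge n[I(T;X_{[m]})-\Rs-m\psi]-o(n).
\]
Now let $\delta\to0$, and then $\epsilon\to0$. $\Box$

\section*{VI. Sources with Memory}

Suppose now that $(\bX_1,\ldots,\bX_m,\bY)$ consists of the first $n$ symbols of a jointly stationary and ergodic process, and that the $m$ pair processes $(X_i,Y)$ have the same law. Let $\bar I=\lim_{L\to\infty}I(X^L;Y^L)/L$ be their mutual information rate.

\begin{theorem}
\label{ergodic}
For every such source and every $m$, $C_m=\bar I$.
\end{theorem}

No mixing condition is imposed. The blocks are now dependent, so the lists may carry some information about their order. The idea of the proof is that the divergence from a source with independent blocks is $o(n)$, whereas the relevant probabilities under that source are exponentially small in $n$.\medskip

\noindent
{\it Proof of Theorem \ref{ergodic}.}
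The converse follows from (\ref{basic}), since $I(M_i;\bY)\le I(\bX_i;\bY)=n\bar I+o(n)$. For the direct part, fix $R,\gamma>0$ with $R+\gamma<\bar I$, and use the sorting encoder of rate $R$.

Let $P$ be the joint law of the $N$ tuples $(X_1^{(j)},\ldots,X_m^{(j)},Y^{(j)})$. Let $Q$ be the product of its $N$ marginals, which are identical by stationarity. Denote by $H_L$ the entropy of $L$ consecutive symbols of the joint process, and by $\bar H=\inf_LH_L/L$ its entropy rate. Since $L\to\infty$,
\begin{equation}
\label{div}
D(P\|Q)=NH_L-H_{NL}\le NL\,(H_L/L-\bar H)=o(n).
\end{equation}

{\it Reliability.} Say that blocks $x$ and $y$ {\it match} if
\[
\ln\frac{P_{X^LY^L}(x,y)}{P_{X^L}(x)P_{Y^L}(y)}\ge L(R+\gamma).
\]
At position $j$, the first stage looks for a unique index whose list entry matches $Y^{(j)}$. Call $j$ {\it missed} if $X_i^{(j)}$ does not match $Y^{(j)}$. Call $j$ {\it ambiguous} if $X_i^{(k)}$ matches $Y^{(j)}$ for some $k\ne j$. Errors occur only at missed or ambiguous positions. By stationarity and the Shannon--McMillan theorem, the expected fraction of missed positions tends to zero.

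Fix $\alpha>0$, and let $\calF$ be the event that at least $\alpha N$ positions are ambiguous. On $\calF$, choose for each ambiguous $j$ a witness $k(j)\ne j$. A uniformly random subset of $[N]$ contains $j$ and omits $k(j)$ with probability $1/4$. Hence there is a set $J\subseteq[N]$ for which at least $\alpha N/4$ positions in $J$ have a witness outside $J$.

Now fix $J$, and condition on the blocks $X_i^{(k)}$, $k\notin J$. Under $Q$, the blocks $Y^{(j)}$, $j\in J$, remain independent with law $P_{Y^L}$. By Markov's inequality and the union bound, each of them matches one of the conditioning blocks with probability at most $Ne^{-L(R+\gamma)}\le e^{-L\gamma}$. A union bound over $J$, and over the subset of $J$ on which matches occur, gives
\[
Q(\calF)\le4^Ne^{-\gamma\alpha LN/4}=\exp\{-\gamma\alpha n/4+o(n)\}.
\]
By the data processing inequality and (\ref{div}),
\[
P(\calF)\le\frac{D(P\|Q)+\ln2}{\ln[1/Q(\calF)]}\to0.
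\]
Since $\alpha$ is arbitrary, the expected fraction of errors in the first stage tends to zero, and so does $\PFR$.

{\it Secrecy.} Fix $\epsilon>0$, and let $\calG$ be the set of source sequences on which $P\le e^{n\epsilon}Q$. Under $P$, the negative part of $\ln(P/Q)$ has expectation at most one. Markov's inequality therefore gives
\[
P(\calG^c)\le\frac{D(P\|Q)+1}{n\epsilon}\to0.
\]
Lemma~\ref{indep} applies under $Q$, and there $p_{\mathrm g}(\Pi_i|W_{[m]})\le e^{mr}/N!$. Thus, under $P(\cdot|\calG)$,
\[
p_{\mathrm g}(\Pi_i|W_{[m]})\le\frac{e^{n\epsilon+mr}}{N!\,P(\calG)}.
\]
By (\ref{lhl}), $\Delta(h(\Pi_i)|W_{[m]},h)\to0$ under $P(\cdot|\calG)$ at every key rate below $(1-2m\eta)R-\epsilon$. Removing the conditioning changes $\Delta$ by at most $2P(\calG^c)$. It remains to let $\epsilon,\eta\to0$ and $R\to\bar I$. $\Box$

\section*{VII. Key Agreement for an Unknown Group}

In this section, $m$ terminals observe the components of an arbitrary memoryless source $(X_1,\ldots,X_m)$. Terminal $i$ publishes one message $W_i$, computed from $\bX_i$, $h$ and private randomness. Only afterwards is a group $A$ selected from a given family $\calA$ of subsets of $[m]$, each having at least two elements. Every member of $A$ must compute a common key $K_A$ from its own signal and $(W_A,h)$, with vanishing error probability. The key must be secret from {\it all} the messages, in the sense that $\Delta(K_A|W_{[m]},h)\to0$. Let $C(\calA)$ be the supremum of the key rates that can be guaranteed for every $A\in\calA$.

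The multivariate mutual information of $A$ is
\begin{equation}
\label{mmi}
\mathsf I(A)=\min_{\calP}\frac{\sum_{B\in\calP}H(X_B)-H(X_A)}{|\calP|-1},
\end{equation}
where $\calP$ ranges over the partitions of $A$ into at least two cells. Csisz\'ar and Narayan \cite{CN04} showed that no protocol among the members of $A$, even an interactive one, yields a key rate above $\mathsf I(A)$. Chan and Zheng \cite{CZ10} showed that this bound is tight for a single group that is known in advance.

\begin{theorem}
\label{groups}
For every memoryless source and every family $\calA$, $C(\calA)=\min_{A\in\calA}\mathsf I(A)$.
\end{theorem}

When $\calA$ consists of all sets of at least a given size, this is key agreement in which terminals may drop out. That problem was posed by Tyagi {\it et al.}\ \cite{TKSV12}, who solved it for exchangeable sources, using interaction, and for a pairwise independent network on the complete graph. Theorem~\ref{groups} covers every source and uses no interaction.\medskip

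\noindent
{\it Proof of Theorem \ref{groups}.}
The converse is the bound of \cite{CN04}, applied to each $A$. For the direct part, fix $R,\gamma>0$ with $R+\gamma<\min_{A\in\calA}\mathsf I(A)$, and let every terminal use the sorting encoder of rate $R$. Given $A$, let $a$ be its smallest element and set $K_A=h(\Pi_a)$. Secrecy at every key rate below $(1-2m\eta)R$ follows from Lemma~\ref{indep}, as in Section IV. Since $V_a$ is public, it suffices to give each $i\in A$ a first stage for $\Pi_a$ whose error probability per position tends to zero.

Call a tuple of blocks $z=(z_l)_{l\in A}$ {\it consistent} if, for every partition $\calP$ in (\ref{mmi}),
\begin{equation}
\label{test}
\ln\frac{P_{X_A}^L(z)}{\prod_{B\in\calP}P_{X_B}^L(z_B)}\ge L(|\calP|-1)(R+\gamma).
\end{equation}
At position $j$, terminal $i$ looks for a unique tuple of indices $(k_l)_{l\in A}$, with $k_i=\Pi_i(j)$, such that $(\Lambda_l(k_l))_{l\in A}$ is consistent. It then outputs $k_a$. By the law of large numbers, the correct tuple, $k_l=\Pi_l(j)$, passes this test with probability tending to one.

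Any other candidate has the form $(X_l^{(j_l)})_{l\in A}$, where $j_i=j$ and the positions $j_l$ are not all equal. Grouping the terminals that have equal positions defines a partition $\calP$ with at least two cells. The candidate then has the law $\prod_{B\in\calP}P_{X_B}^L$, so it satisfies (\ref{test}) for this partition with probability at most $e^{-L(|\calP|-1)(R+\gamma)}$. At most $N^{|\calP|-1}\le e^{L(|\calP|-1)R}$ candidates give rise to $\calP$. Hence the probability that some wrong candidate is consistent is at most $e^{-L\gamma}$ times the number of partitions of $A$, which tends to zero. Letting $\eta\to0$ and $R\to\min_{A\in\calA}\mathsf I(A)$ completes the proof. $\Box$

\section*{Appendix}

{\it Proof of Proposition \ref{collapse}.}
For every nonempty proper subset $J$ of $[m]$, homogeneity gives $H(X_J|X_{J^c})\le|J|H(X|Y)<|J|\Rw$. Since $I(T;X|Y)=H(X|Y)-H(X|T)$, the assumption on $m$ gives
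\[
H(X_{[m]})\le H(T)+mH(X|T)\le mH(X|Y)<m\Rw.
\]
Thus all the Slepian--Wolf conditions hold strictly, and we need only check that the use of a common function $f$ is harmless.

The imposter looks for a unique jointly typical tuple with the observed bins. Because $H(X|Y)>0$, the components of a typical tuple are distinct sequences, provided that the tolerance is small. With probability tending to one, the true tuple is typical and its $m$ bins are distinct. Condition on such a tuple and on its bins. If a competing typical tuple has the same bins and differs from the true one exactly on $J$, then its components in $J$ differ from one another and from all the true sequences. They fall into the required bins with probability $e^{-n|J|\Rw}$. The number of such competitors is at most $e^{n[H(X_J|X_{J^c})+\delta]}$, where $\delta$ is arbitrarily small. The union bound completes the proof. $\Box$\medskip

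\noindent
{\it Converse part of Theorem \ref{region} (after \cite{GK18}).}
Fix one enrollment and drop its index, so that subscripts now denote time. Let $M=(K,W,h)$. By (\ref{basic}), $n\Rs\le I(M;\bY)+o(n)$, and
\begin{align*}
\ln|\calW|&\ge I(\bX;W|h)\ge I(M;\bX)-H(K|W,h)\ge I(M;\bX)-I(M;\bY)-o(n),\\
I(\bT;W|h)&\ge I(M;\bT)-H(K|W,h)\ge I(M;\bT)-I(M;\bY)-o(n).
\end{align*}
Put $U_k=(M,T^{k-1})$, so that $U_k-X_k-T_k-Y_k$ is a Markov chain and $I(M;\bT)=\sum_kI(U_k;T_k)$. The Markov chain $Y^{k-1}-(M,T^{k-1})-Y_k$ gives $I(M;\bY)\le\sum_kI(U_k;Y_k)$. The Markov chain $T^{k-1}-(M,X^{k-1})-X_k$ gives $I(M;\bX)\ge\sum_kI(U_k;X_k)$. Taking $k$ uniformly distributed over $[n]$ and $U=(U_k,k)$ yields the three inequalities of the theorem up to $o(1)$. The alphabet of $U$ may be made finite by the support lemma \cite[App.~C]{EK11}. $\Box$\medskip

\noindent
{\it Proof of eq.\ (\ref{reverse}).}
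Subscripts again denote time. For a distribution $p$ on $\calX$, let $G(p)$ be the mutual information across $P_{Y|X}$ with input distribution $p$. This function is continuous. Since the rows of $P_{Y|X}$ are distinct, it vanishes only at point masses. It is therefore bounded away from zero on the compact set $\{p:H(p)\ge\epsilon\}$, and so there is a constant $c$ with $H(p)\le\epsilon+cG(p)$ for all $p$. Applying this to the conditional distribution of $X_k$ given $(M,X^{k-1})$, and summing over $k$, we obtain
\[
H(\bX|M)\le n\epsilon+c\sum_{k=1}^n[H(Y_k|M,X^{k-1})-H(Y|X)].
\]
Since $Y^{k-1}-(M,X^{k-1})-Y_k$ is a Markov chain, $H(Y_k|M,X^{k-1})\le H(Y_k|M,Y^{k-1})$. The sum is thus at most $H(\bY|M)-nH(Y|X)=I(\bX;\bY|M)$. $\Box$

\end{document}
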